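\documentclass[11pt,a4paper]{article}
\usepackage{bm}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bR}{{\bm R}}
\newcommand{\bB}{{\bm B}}
\newcommand{\rk}{r_{\mathcal{M}}}
\newcommand{\spn}{\mathrm{sp}_{\mathcal{M}}}

\begin{document}
\title{A Short Proof of the Theorem on Rooted-tree Decompositions with Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a graph, a multiset of its vertices called roots, and a matroid on the roots.
Katoh and Tanigawa determined when the edges can be partitioned into trees, one for each root,
so that the roots of the trees through any vertex form a base.
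We give a short and self-contained proof of their theorem.
The trees are grown one leaf at a time while a single submodular function stays non-negative.
One counting identity provides the next leaf, and one submodular inequality shows that it may be added.
The proof needs no orientation theorem and no packing theorem, and it never modifies the matroid.
\end{abstract}

\section{Introduction}
Tutte~\cite{Tutte} and Nash-Williams~\cite{NW61} characterized the graphs that have $k$ edge-disjoint spanning trees.
The companion theorem of Nash-Williams~\cite{NW64} deals with partitions:
the edge set of $G=(V,E)$ splits into $k$ spanning trees exactly when $|E|=k|V|-k$ and every non-empty $F\subseteq E$ has at most $k|V(F)|-k$ edges.
Here $V(F)$ is the set of endvertices of the edges in $F$.

Katoh and Tanigawa~\cite{KT} extended both results to trees that need not be spanning, with a matroid deciding which trees may share a vertex.
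They used the extension to characterize the infinitesimal rigidity of frameworks with non-generic boundaries.
The purpose of this paper is to give a simpler proof of their decomposition theorem.

\subsection{Rooted-tree Decompositions}
Let $G=(V,E)$ be a graph, let $\bR=\{r_1,\dots,r_t\}$ be a multiset of vertices, called {\em roots}, and let $\calM$ be a matroid on $\bR$.
Roots placed at the same vertex count as different elements of $\calM$.
For $T\subseteq E$ and $r\in V$ put $V(T,r)=V(T)\cup\{r\}$.
We call $(T,r)$ a {\em rooted-tree} if the graph $(V(T,r),T)$ is a tree; this includes the case $T=\emptyset$.

\begin{definition}
Given edge-disjoint rooted-trees $(T_1,r_1),\dots,(T_t,r_t)$, write
\[
\bB_v=\{r_i\in\bR\mid v\in V(T_i,r_i)\}\qquad (v\in V).
\]
The rooted-trees are {\em basic} if every $\bB_v$ is a base of $\calM$.
If moreover $T_1\cup\dots\cup T_t=E$, they form a {\em basic rooted-tree decomposition} of $(G,\bR)$.
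\end{definition}

For $X\subseteq V$, let $\bR_X$ consist of the roots placed in $X$.
We abbreviate $\bR_{\{v\}}$ to $\bR_v$, and $\bR_{V(F)}$ to $\bR_F$ for $F\subseteq E$.

\begin{theorem}[Katoh and Tanigawa~\cite{KT}]
\label{thm:main}
Let $\calM$ have rank $k$ and rank function $\rk$.
A basic rooted-tree decomposition of $(G,\bR)$ exists if and only if the following hold:
\begin{description}
\item[(C1)] for every $v\in V$, the set $\bR_v$ is independent in $\calM$;
\item[(C2)] for every non-empty $F\subseteq E$, $\ |F|+|\bR_F|\leq k|V(F)|-k+\rk(\bR_F)$;
\item[(C3)] $|E|+|\bR|=k|V|$.
\end{description}
\end{theorem}

When $\calM$ is free, every tree must be spanning, and one recovers the theorem of~\cite{NW64}.

\subsection{Related Works}
The proof in~\cite{KT} is an induction that distinguishes whether or not there is an ``unbalanced proper tight'' edge set.
It constructs three auxiliary instances, by adding coloops or parallel elements to $\calM$, and verifies (C1)--(C3) for each of them.

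The simplest earlier proof that we know is that of Durand de Gevigney, Nguyen and Szigeti~\cite{DNS}.
They turn (C2) and (C3) into a condition on partitions of $V$,
orient $G$ by Frank's theorem on covering supermodular functions~\cite{Frank80},
and then prove a packing theorem for arborescences with matroid constraints.
The last part is an induction through parallel extensions of $\calM$.
It rests on a lemma about spans of modular pairs, the equality case in the uncrossing of tight sets,
and two statements about reachability inside tight sets.

Our proof omits the partitions and the orientation, and it needs none of the auxiliary statements just listed.
The work has not been moved elsewhere: with a different function, the same two claims also prove the directed theorem of~\cite{DNS}
(see Section~\ref{sec:conclusion}).

Several of the ideas are borrowed.
Growing a tree by an edge inside a minimal tight set is the method of Lov\'asz's proof~\cite{Lovasz} of Edmonds' branching theorem~\cite{Edmonds}.
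Unbalanced tight sets, and the operation of passing a root across an edge, come from~\cite{KT};
this operation was combined with a minimal choice of a tight set in~\cite{DNS}.
The closest undirected argument is due to Hoppenot and Szigeti~\cite[Section~4.1]{HS}, who credit~\cite[Theorem~10.4.4]{Frank11} as an inspiration.
They treat spanning trees, that is, the free matroid, by Lov\'asz's method.
They complete one tree at a time and find its next edge by counting induced edges, and our Claim~\ref{claim:exists} is a matroid version of that count.

What we add is a slack function that follows all the trees at once in the undirected graph, for an arbitrary matroid, together with its update rule~(\ref{eq:update}).
The rule lets us apply submodularity to the slack {\em after} an edge has been added, and then no equality case has to be examined.

\subsection{Organizations}
Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}.
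Section~\ref{sec:alg} reads the proof as a greedy algorithm, and Section~\ref{sec:dual} derives the packing form of the theorem.
Section~\ref{sec:conclusion} comments on digraphs.

\section{Preliminaries}
\label{sec:pre}
Graphs are finite, have at least one vertex, and may have loops and parallel edges.
A set function $g$ is {\em submodular} if $g(X)+g(Y)\geq g(X\cap Y)+g(X\cup Y)$ for all $X$ and $Y$.
For $F\subseteq E$ and $X\subseteq V$, let $F[X]$ be the set of edges of $F$ with both ends in $X$.
The function $X\mapsto -|F[X]|$ is submodular, as one checks edge by edge.

The rank function $\rk$ is monotone and submodular.
The {\em span} of $A\subseteq\bR$ is $\spn(A)=\{x\in\bR\mid \rk(A+x)=\rk(A)\}$, and adding to $A$ an element outside its span raises the rank by exactly one.
If $A'\subseteq\spn(A)$, then $\spn(A')\subseteq\spn(A)$ and $\rk(A')\leq\rk(A)$.
The proof of Theorem~\ref{thm:main} uses nothing beyond these basic facts.

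\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
The necessity follows by counting.

\begin{proof}[Proof of the necessity of Theorem~\ref{thm:main}]
Take a basic rooted-tree decomposition.
Then (C1) follows from $\bR_v\subseteq\bB_v$, and (C3) from
$k|V|=\sum_{v}|\bB_v|=\sum_i(|T_i|+1)=|E|+|\bR|$.

Let $F\subseteq E$ be non-empty, and let $I$ be the set of roots whose trees meet $V(F)$.
Since $I$ contains both $\bR_F$ and a base, $k\leq\rk(\bR_F)+|I|-|\bR_F|$.
Each $F\cap T_i$ is a forest on $V(T_i,r_i)\cap V(F)$, so
\[
|F|\leq\sum_{r_i\in I}\bigl(|V(T_i,r_i)\cap V(F)|-1\bigr)=k|V(F)|-|I|.
\]
The sum of these two inequalities is (C2).
\end{proof}

Call edge-disjoint rooted-trees $(T_1,r_1),\dots,(T_t,r_t)$ a {\em partial decomposition} if every $\bB_v$ is independent.
Let $U=E\setminus\bigcup_iT_i$ be its set of unused edges, and let $\bB_X=\bigcup_{v\in X}\bB_v\subseteq\bR$.
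Its {\em slack} is the function
\begin{equation}
\label{eq:slack}
f(X)=\sum_{w\in X}(k-|\bB_w|)-|U[X]|-k+\rk(\bB_X)\qquad(X\subseteq V).
\end{equation}

Suppose that $uv\in U$ and $r_i\in\bB_v\setminus\spn(\bB_u)$.
Adding $uv$ to $T_i$ makes $u$ a new leaf of that tree and replaces $\bB_u$ by the independent set $\bB_u+r_i$.
The result is again a partial decomposition.
We call this operation the {\em step} that {\em sends $r_i$ from $v$ to $u$}.

\begin{lemma}
\label{lem:slack}
The slack $f$ of any partial decomposition is submodular.
After a step that sends $r_i$ from $v$ to $u$, the slack is
\begin{equation}
\label{eq:update}
f'(X)=
\begin{cases}
f(X)-1&\text{if $u\in X$, $v\notin X$ and $r_i\in\spn(\bB_X)$,}\\
f(X)&\text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Every term of (\ref{eq:slack}) is submodular; for the last one, use $\bB_{X\cup Y}=\bB_X\cup\bB_Y$ and $\bB_{X\cap Y}\subseteq\bB_X\cap\bB_Y$.

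If $u\notin X$, the step changes no term.
If $u\in X$, the sum in (\ref{eq:slack}) drops by one.
When $v\in X$ as well, $|U[X]|$ also drops by one and $\bB_X$ is unchanged.
When $v\notin X$, the set $U[X]$ is unchanged, and $\rk(\bB_X)$ grows by one unless $r_i\in\spn(\bB_X)$.
\end{proof}

A partial decomposition is {\em feasible} if $f(X)\geq0$ for every non-empty $X\subseteq V$.
A non-empty set $X$ is {\em tight} if $f(X)=0$, and {\em unbalanced} if $\rk(\bB_z)<\rk(\bB_X)$ for some $z\in X$.

\begin{proof}[Proof of the sufficiency of Theorem~\ref{thm:main}]
Start with all $T_i$ empty, so that $\bB_v=\bR_v$ and $U=E$.
By (C1) this is a partial decomposition.
To see that it is feasible, let $X\neq\emptyset$.
Put $Y=V(E[X])$ if $E[X]\neq\emptyset$, and otherwise let $Y$ consist of one vertex of $X$.
Then $f(Y)\geq0$, by (C2) or by (C1) respectively.
Also $f(X)\geq f(Y)$, because $Y\subseteq X$, $E[Y]=E[X]$, and $|\bR_w|\leq k$ for all $w$.

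The next two claims hold for any feasible partial decomposition.

\begin{claim}
\label{claim:exists}
If $X$ is an unbalanced tight set, then some step uses an edge of $U[X]$.
\end{claim}
\begin{proof}
Take $z\in X$ with $\rk(\bB_z)<\rk(\bB_X)$, and let $Z=\{w\in X\mid\bB_w\subseteq\spn(\bB_z)\}$.
Then $z\in Z$ and $\rk(\bB_Z)<\rk(\bB_X)$, so $Z$ and $X\setminus Z$ are non-empty.
If no edge of $U$ joined them, (\ref{eq:slack}) would give
\[
f(X)=f(Z)+f(X\setminus Z)+\bigl(k-\rk(\bB_{X\setminus Z})\bigr)+\bigl(\rk(\bB_X)-\rk(\bB_Z)\bigr)>0.
\]
Hence there is $uv\in U$ with $u\in Z$ and $v\in X\setminus Z$.
Some $r_i\in\bB_v$ lies outside $\spn(\bB_z)\supseteq\spn(\bB_u)$, and it can be sent from $v$ to $u$.
\end{proof}

\begin{claim}
\label{claim:safe}
If $X$ is an inclusionwise minimal unbalanced tight set, then every step that uses an edge of $U[X]$ preserves feasibility.
\end{claim}
\begin{proof}
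Let the step send $r_i$ from $v$ to $u$, and suppose that $f'(Y)<0$ for a non-empty $Y$.
By (\ref{eq:update}), $u\in Y$, so $W=X\cap Y$ contains $u$.
Since $v\in X$, (\ref{eq:update}) also gives $f'(X)=0$ and $f'(X\cup Y)\geq0$.
As $f'$ is submodular,
\[
f'(W)\leq f'(X)+f'(Y)-f'(X\cup Y)<0.
\]
By (\ref{eq:update}) once more, $f(W)=0$, $v\notin W$ and $r_i\in\spn(\bB_W)$.
Thus $\rk(\bB_u)<\rk(\bB_u+r_i)\leq\rk(\bB_W)$, and $W$ is an unbalanced tight set properly contained in $X$, a contradiction.
\end{proof}

Now perform steps that preserve feasibility for as long as possible.
Each step uses up an edge, so the process stops.
By the two claims, no unbalanced tight set is left at that point.
The set $V$ is tight at the start by (C3), and it stays tight by (\ref{eq:update}).
Hence $V$ is not unbalanced, and since $\bB_V=\bR$, every $\bB_v$ is a base.
Finally $0=f(V)=-|U|$, so every edge has been used.
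\end{proof}

\section{Algorithms}
\label{sec:alg}
The proof shows that steps preserving feasibility may be taken in any order, and that none has to be undone.
In particular, an algorithm does not need to find minimal tight sets.

\begin{theorem}
Suppose that (C1)--(C3) hold and that $\calM$ is given by a rank oracle.
Then a basic rooted-tree decomposition can be found in polynomial time,
using at most $2k|E|$ minimizations of submodular functions on fewer than $|V|$ elements.
\end{theorem}
\begin{proof}
Start with empty trees.
Repeatedly pick a step that has not been tested before, and perform it if it preserves feasibility.
For a step sending $r_i$ from $v$ to $u$, it suffices by (\ref{eq:update}) to minimize $f'$ over the sets containing $u$.
This is one submodular minimization, which takes polynomial time~\cite{Schrijver}.

If the step is rejected, there is a tight set $X$ with $u\in X$, $v\notin X$ and $r_i\in\spn(\bB_X)$.
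The slack never increases and $\bB_X$ never shrinks, so $X$ forbids this step at all later times.
Hence the algorithm stops only when no step preserves feasibility, and by Section~\ref{sec:proof} it has then found a basic rooted-tree decomposition.
A tested step is specified by an edge, its end $v$, and one of the $k$ elements of the final set $\bB_v$.
So there are at most $2k|E|$ tests.
\end{proof}

\section{Dual Form of Theorem~\ref{thm:main}}
\label{sec:dual}
The slack function also gives the packing form of the theorem, by the standard argument with maximal tight sets.
We state it as in~\cite{DNS}.
For a partition $\calP$ of $V$ into non-empty sets, let $\delta_G(\calP)$ be the set of edges whose ends lie in different parts.

\begin{theorem}[\cite{KT,DNS}]
\label{thm:dual}
The graph $G$ contains basic edge-disjoint rooted-trees $(T_1,r_1),\dots,(T_t,r_t)$ if and only if (C1) holds and every partition $\calP$ of $V$ satisfies
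\begin{equation}
\label{eq:dual}
|\delta_G(\calP)|\geq\sum_{X\in\calP}\bigl(k-\rk(\bR_X)\bigr).
\end{equation}
\end{theorem}
\begin{proof}
(Necessity:)
As before, $\bR_v\subseteq\bB_v$ gives (C1).
Direct each tree away from its root, and let $v\in X\in\calP$.
At least $k-\rk(\bR_X)$ roots of the base $\bB_v$ are placed outside $X$, and each of their trees has an arc entering $X$.
Summing over $X\in\calP$ gives (\ref{eq:dual}).

(Sufficiency:)
For $F\subseteq E$ let
\[
f_F(X)=k|X|-|\bR_X|-|F[X]|-k+\rk(\bR_X),
\]
the slack of the empty trees in the graph $(V,F)$.
Choose a maximal $F$ such that $f_F\geq0$ on non-empty sets; the choice $F=\emptyset$ satisfies this inequality by (C1).
With respect to $f_F$, every singleton is tight by (C1), and the union of two intersecting tight sets is tight by submodularity.
So the maximal tight sets form a partition $\calP$ of $V$.
By the maximality of $F$, each edge of $E\setminus F$ lies inside a tight set, whence $\delta_G(\calP)\subseteq F$.
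Therefore, by (\ref{eq:dual}),
\[
|F|=|\delta_G(\calP)|+\sum_{X\in\calP}\bigl(k|X|-|\bR_X|-k+\rk(\bR_X)\bigr)\geq k|V|-|\bR|.
\]
The reverse inequality is $f_F(V)\geq0$, so $(V,F)$ satisfies (C3).
It satisfies (C2) because $f_F(V(F'))\geq0$ for every non-empty $F'\subseteq F$.
Theorem~\ref{thm:main} applied to $(V,F)$ gives the trees.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}
The directed theorem of~\cite{DNS} says that a digraph has basic arc-disjoint arborescences rooted at $r_1,\dots,r_t$,
provided that (C1) holds and at least $k-\rk(\bR_X)$ arcs enter each non-empty $X\subseteq V$.
The argument of Section~\ref{sec:proof} proves this as well.
Let a step from $v$ to $u$ use an arc directed from $v$ to $u$, and replace (\ref{eq:slack}) by
\[
f(X)=\varrho_U(X)-k+\rk(\bB_X),
\]
where $\varrho_U(X)$ is the number of unused arcs entering $X$.
The empty arborescences are feasible by hypothesis, and $V$ is tight.
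Lemma~\ref{lem:slack} remains true, since $\varrho_U$ is submodular and a step lowers $\varrho_U(X)$ exactly when $u\in X$ and $v\notin X$.
In Claim~\ref{claim:exists}, if no unused arc went from $X\setminus Z$ to $Z$, then $\varrho_U(X)\geq\varrho_U(Z)$, and so $f(X)>f(Z)\geq0$.
The proof of Claim~\ref{claim:safe} is unchanged, and the process again ends with every $\bB_v$ a base.

Comparing the two slack functions explains why Theorem~\ref{thm:main} needs no orientation.
In a decomposition every edge is used, so each vertex $w$ has yet to receive exactly $k-|\bB_w|$ edges of $U$.
Under any orientation of $U$ with these in-degrees,
$\varrho_U(X)=\sum_{w\in X}(k-|\bB_w|)-|U[X]|$.
The in-degree of every set is thus known in advance, and the direction of an edge can be left open until the edge is added to a tree.

\end{document}
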